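\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bA}{\mathbf A}
\newcommand{\sA}{\mathsf A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\uD}{\underline D}
\newcommand{\oD}{\overline D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Subsonic Euler Flows through Infinitely Long Nozzles]{Subsonic Full Euler Flows through Infinitely Long Nozzles: Uniqueness among Transonic Flows and Gaps in the Range of Mass Fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady flows of a polytropic gas through a two-dimensional infinitely long nozzle, with the entropy and Bernoulli functions prescribed upstream. We prove that a uniformly subsonic flow is unique among all shock-free flows with positive horizontal velocity and the same upstream state. The competing flows may be transonic, nothing is assumed about them downstream, and the vorticity may be large. We also prove that the critical mass flux is in general not a threshold. For a dense class of the data that obey the usual sign condition at the walls, and for any two disjoint compact sets of mass fluxes, some smooth nozzle carries a subsonic flow for every flux in the first set and for no flux in the second.
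\end{abstract}
\maketitle

\section{Introduction}

This paper deals with two questions on steady subsonic flow in an infinitely long nozzle: whether it can coexist with a transonic flow, and for which mass fluxes it exists. The gas obeys the full Euler equations
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=0,\qquad \dv(\rho\bu B)=0,
\end{equation}
with density $\rho$, velocity $\bu=(u,v)$, and pressure $p$. With $q=|\bu|$ and $\gamma>1$, the Bernoulli function, entropy function, sound speed, and Mach number are
\[
B=\frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac{\gamma p}{(\gamma-1)\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac qc .
\]
The nozzle is $\Omega=\{f_1(x_1)<x_2<f_2(x_1)\}$, where
\begin{equation}\label{walls}
f_i\in C^{2,\alpha}(\R),\quad f_1<f_2,\quad (f_1,f_2)\to
\begin{cases}(0,1)&\text{as }x_1\to-\infty,\\ (a,b)&\text{as }x_1\to\infty,\end{cases}
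\end{equation}
with $a<b$ and $0<\alpha<1$. H\"older spaces always carry their global norms. The slip condition and the mass flux condition read
\begin{equation}\label{slip}
\bu\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad \int_{f_1(x_1)}^{f_2(x_1)}\rho u\,dx_2=m .
\end{equation}

The upstream values of $S$ and $B$ are given positive functions $S_0,B_0\in C^{1,1}([0,1])$. Set
\[
h=\Big(\frac{\gamma p}{\gamma-1}\Big)^{\frac{\gamma-1}{\gamma}},\qquad D=B_0S_0^{-1/\gamma},\qquad \uD=\min D,\qquad \oD=\max D .
\]
A parallel flow with these data has a constant pressure $p_0$, hence a constant value $h_0$ of $h$, and
\[
\rho_0=S_0^{-1/\gamma}h_0^{1/(\gamma-1)},\qquad u_0=S_0^{1/(2\gamma)}\sqrt{2(D-h_0)} .
\]
It is subsonic with $u_0>0$ on $[0,1]$ exactly when $h_0\in I:=(\frac{2}{\gamma+1}\oD,\uD)$. We assume that $I\ne\emptyset$. The flux $m=\int_0^1\rho_0u_0\,dx_2$ is a decreasing bijection from $I$ onto an interval $(m_-,m_+)$. Thus each $m\in(m_-,m_+)$ determines the upstream state, and we require
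\begin{equation}\label{upstream}
(\rho,u,v,p)\to(\rho_0,u_0,0,p_0)\quad\text{as }x_1\to-\infty,\ \text{ for each }x_2\in(0,1).
\end{equation}

\medskip
{\bf Problem 1}. {\it Given $m\in(m_-,m_+)$, find $(\rho,u,v,p)$, continuous on $\overline\Omega$ with $\rho,u,p>0$, that satisfies \eqref{slip}--\eqref{upstream} and solves \eqref{euler} and $\dv(\rho\bu S)=0$ in the sense of distributions.}
\medskip

For $C^1$ flows the entropy equation follows from \eqref{euler}. Problem 1 puts no restriction on the Mach number. We call a solution \emph{regular} if it lies in $C^{1,\alpha}(\overline\Omega)$, $\inf u>0$, and $\sup M<1$. Let $\cM=\cM(\Omega)$ be the set of $m\in(m_-,m_+)$ for which a regular solution exists. Some statements use the sign condition
\begin{equation}\label{sign}
D'(0)\le0\le D'(1).
\end{equation}
Finally, put $\delta=\oD/\uD-1$ and $m_*=\uD^{\frac{\gamma+1}{2(\gamma-1)}}\int_0^1S_0^{-1/(2\gamma)}dx_2$.

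\begin{theorem}[Main Theorem]\label{main}
Let $\Omega$ satisfy \eqref{walls}. Then $\cM$ is open, and the following hold.
\begin{itemize}
\item[(i)] Existence: There are $\delta_0,C_0>0$, depending only on $\Omega$ and $\gamma$, such that, if $\delta\le\delta_0$, then $(C_0\sqrt\delta\,m_*,\hat m)\subset\cM$ for some $\hat m\ge m_*/C_0$. If \eqref{sign} holds as well, then $(m_-,\hat m)\subset\cM$.
\item[(ii)] Far field behavior: A regular solution converges with its first derivatives, locally uniformly in $x_2$, to the upstream state as $x_1\to-\infty$, and to a subsonic parallel flow determined by $m,S_0,B_0,a,b$ as $x_1\to\infty$.
\item[(iii)] Uniqueness among flows of any type: For every $m\in\cM$, the regular solution is the only solution of {\rm Problem 1}.
\item[(iv)] Critical mass fluxes: The number $\hat m$ in {\rm(i)} can be chosen so that $\sup_\Omega M\to1$ as $m\uparrow\hat m$. If \eqref{sign} holds, then, for any $\delta$, $\sup_\Omega M\to1$ as $m\in\cM$ tends to any point of $\partial\cM\setminus\{m_-\}$.
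\end{itemize}
\end{theorem}

One might expect that no subsonic flow exists beyond a critical flux, so that $\cM$ is an interval. Our second theorem shows that, on the contrary, $\cM$ can be prescribed almost at will.

\begin{theorem}\label{gaps}
Assume \eqref{sign}.
\begin{itemize}
\item[(i)] Suppose that
\begin{equation}\label{nondeg}
D(s)-\uD\ge c_0(s-s_*)^2\ \text{ on }[0,1]\quad\text{for some }c_0>0,\ s_*\in[0,1].
\end{equation}
Let $K,K'\subset(m_-,m_+)$ be disjoint compact sets. Then there is a nozzle $\Omega$ such that $K\subset\cM(\Omega)$, while for $m\in K'$ {\rm Problem 1} has no solution with $M\le1$.
\item[(ii)] Suppose only that $\max\{D(0),D(1)\}>\uD$. Then, for every $N$, there is a nozzle $\Omega$ such that $\cM(\Omega)$ has at least $N$ connected components.
\end{itemize}
These nozzles are $C^\infty$ and coincide with $\R\times(0,1)$ outside a bounded set.
\end{theorem}

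The data satisfying \eqref{nondeg} are dense among those satisfying \eqref{sign}: add $\eps(s-s_*)^2$ to $D$, where $s_*$ is a minimum point. They include $S_0=1$, $B_0=1+\eps(x_2-\frac12)^2$ for all small $\eps>0$.

Subsonic Euler flows in general infinite nozzles were constructed by Xie--Xin \cite{XX} in the isentropic case and by Chen--Deng--Xiang \cite{CDX} for \eqref{euler}. The main theorem of \cite{CDX} assumes \eqref{sign} and that $(S_0,B_0)$ is $\eps$-close to a constant in $C^{1,1}$. It gives a flow for $m\in(\eps^{1/4},\hat m)$, unique among uniformly subsonic flows with $u>0$ and prescribed limits at both ends, and it describes $\hat m$ by an alternative. Since then $\delta=O(\eps)$, Theorem \ref{main} contains that result, even without \eqref{sign}. Large vorticity was treated by Du--Xie--Xin \cite{DXX} under a convexity condition, and by Chen--Huang--Wang--Xiang \cite{CHWX} under \eqref{sign}, with $u_0$ prescribed in place of $B_0$. Recently Chen--Deng--You \cite{CDY} allowed general piecewise smooth data and continued the flow in the amplitude of the walls until it becomes sonic or stagnates.

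Parts (i), (ii), and (iv) of Theorem \ref{main} refine the arguments of these papers. The main new results are part (iii) and Theorem \ref{gaps}. In the works just cited, both flows in a uniqueness statement are subsonic. Part (iii) needs neither smallness nor \eqref{sign}, and it shows that shock-free supersonic bubbles cannot occur for $m\in\cM$. For potential flows past a body, uniqueness within a class of mixed flows goes back to Finn--Gilbarg \cite{FG}. The underlying idea is that two potentials have the same gradient where they touch, so that both flows are subsonic there. A rotational flow has no velocity potential, and the gradient of its stream function does not distinguish a subsonic state from the conjugate supersonic one. We apply the idea to the potential of the vertical momentum equation, a classical object (cf.\ \cite{Martin}) whose gradient does determine the state.

The same works do not decide whether subsonic flows reappear beyond the critical flux. The mechanism behind Theorem \ref{gaps} is as follows. In a very wide chamber the gas forms a jet along the wall. The speed on the wall is almost independent of $m$, but the thickness of the jet is not. A slight corrugation therefore makes the speed at one wall point larger for a chosen flux than for all fluxes in $K$. Nested small bumps then raise all these speeds until only the chosen flow breaks down.

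Two cases remain open. Theorem \ref{main} does not exclude flows with a shock that ends inside the nozzle (see Remark \ref{shock} for shocks that span it), and Theorem \ref{gaps} does not cover data for which $D$ is minimal on both walls.

Section 2 reformulates Problem 1 in a strip, and Section 3 collects the basic properties of its regular solutions. Theorem \ref{main} is completed in Sections 4--5. Sections 6--7 analyze the chamber and the bumps, and Theorem \ref{gaps} is proved in Section 8. For linear elliptic theory we refer to \cite{GT}.

\section{Reformulation of the Problem in Lagrangian Coordinates}

\subsection{Reduction to constant entropy}
A solution of Problem 1 has a $C^1$ stream function $\psi$, with $\nabla\psi=(-\rho v,\rho u)$, equal to $0$ and $m$ on the two walls. Since $\rho u>0$, $(x_1,\psi)$ are global coordinates. The forms $S\,d\psi$ and $B\,d\psi$ are exact, so $S$ and $B$ are continuous positive functions of $\psi\in[0,m]$. In particular, $\rho,q,p$ are bounded. By dominated convergence, $\psi\to\psi_0(x_2):=\int_0^{x_2}\rho_0u_0$ as $x_1\to-\infty$. Hence
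\[
S=S_0(s),\quad B=B_0(s),\qquad\text{where } s:=\psi_0^{-1}(\psi)\in[0,1].
\]

The substitution $(\rho,\bu,p)\mapsto(S^{1/\gamma}\rho,S^{-1/(2\gamma)}\bu,p)$ of Munk--Prim \cite{MP} preserves the equations, $M$, $s$, $h_0$, and regularity. It is invertible and replaces $(S_0,B_0)$ by $(1,D)$. We make it once and for all, but keep the original flux $m$ as the parameter. Then $dp=\rho\,dh$ and
\begin{equation}\label{state}
\rho=h^{\frac1{\gamma-1}},\qquad q^2=2(D(s)-h),\qquad c^2=(\gamma-1)h .
\end{equation}
Thus $\rho q=J(h,s):=h^{1/(\gamma-1)}\sqrt{2(D(s)-h)}$. As $h$ increases from the sonic value $\frac2{\gamma+1}D(s)$ to $D(s)$, $J$ decreases from its maximum $J_*(s)$ to $0$. The new stream function satisfies $d\psi=j\,ds$, where
\begin{equation}\label{j}
j(s):=J(h_0,s)\quad\text{is strictly increasing in $m$ for each }s\in[0,1].
\end{equation}

\subsection{Equations}
As in \cite{CCF,CHWX,CDY}, write the streamlines as $x_2=y(x,s)$, with $x=x_1$ and $(x,s)\in\Sigma:=\R\times[0,1]$. The vertical momentum equation says that $\rho uv\,dx_2-(\rho v^2+p)\,dx_1=jv\,ds-p\,dx$ is exact. We obtain $C^1$ functions $y,\chi$ on $\Sigma$ with
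\begin{equation}\label{system}
\Big(y_x,\frac{y_s}{j}\Big)=\Phi(v,p;s):=\Big(\frac vu,\frac1{\rho u}\Big),\qquad (\chi_x,\chi_s)=(-p,jv).
\end{equation}
Here $\rho$ and $u=\sqrt{q^2-v^2}$ are determined by $(v,p,s)$ through \eqref{state}, whatever the Mach number. Direct calculation gives
\begin{equation}\label{jac}
\frac{\partial\Phi}{\partial(v,p)}=\frac1{\rho^2u^3}\begin{pmatrix}\rho^2q^2&\rho v\\ \rho v&1-u^2/c^2\end{pmatrix},\qquad \det\frac{\partial\Phi}{\partial(v,p)}=\frac{1-M^2}{\rho^2u^4}.
\end{equation}
This matrix is positive definite exactly when $M<1$.

\subsection{Reformulation for subsonic flows: Problem 2}
Since $\rho q=j\sqrt{1+y_x^2}/y_s$, the states with $u>0$ and $M<1$ correspond bijectively to the values of $\nabla y$ in the \emph{convex} set
\[
\mathcal G_s=\Big\{\xi\in\R^2:\ J_*(s)\,\xi_2>j(s)\sqrt{1+\xi_1^2}\Big\},
\]
and those with $M\le1$ correspond to its closure. For these states we write $(jv,p)=\bA(\nabla y,s)$. The function $\bA$ is bounded and continuous on $\overline{\mathcal G_s}$, and it is smooth in $(\xi,D(s),h_0)$ for $\xi\in\mathcal G_s$. By \eqref{jac}, $\bA_\xi$ is symmetric and positive definite, and
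\begin{equation}\label{diag}
\bA_\xi=\operatorname{diag}\Big(ju,\ \frac{\rho^2u^3}{j(1-M^2)}\Big)\qquad\text{where }v=0 .
\end{equation}

\medskip
{\bf Problem 2}. {\it Find $y\in C^{2,\alpha}(\Sigma)$, with $\nabla y\in\mathcal G_s$ and $\sup M<1$, such that}
\begin{equation}\label{P2}
\dv\bA(\nabla y,s)=0,\qquad y(\cdot,0)=f_1,\qquad y(\cdot,1)=f_2 .
\end{equation}

Here we allow any walls in $C^{2,\alpha}(\R)$. A regular solution of Problem 1 solves Problem 2. Conversely, a solution of Problem 2 defines a $C^{1,\alpha}$ flow with $\inf u>0$ that conserves mass, vertical momentum, energy, and entropy. Horizontal momentum is conserved because $ju\,ds+p\,dy$ is closed:
\[
ju_x+p_xy_s-p_sy_x=\frac ju\,\partial_x\Big(\frac{q^2}2+h\Big)=0 .
\]
Under \eqref{walls}, condition \eqref{upstream} follows from Lemma \ref{far} below. Hence $m\in\cM$ if and only if Problem 2 is solvable.

\section{Basic Properties of Solutions of Problem 2}

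Results similar to those of this section appear in \cite{CDX,CHWX,CDY}. We give short proofs in the form needed later.

Let $\sA\in C^{1,\alpha}(\Sigma)$ be uniformly elliptic. For large $N$, the function $g=e^N-e^{Ns}$ satisfies $\dv(\sA\nabla g)\le-1$, and $\sqrt{1+x^2}+Cg$ is a supersolution that tends to infinity. So every bounded $C^2$ function $z$ satisfies
\begin{equation}\label{mp}
\sup_\Sigma|z|\le\sup_{\partial\Sigma}|z|+C\sup_\Sigma|\dv(\sA\nabla z)| .
\end{equation}
By the Schauder theory, the Dirichlet problem is then uniquely solvable in $C^{2,\alpha}(\Sigma)$, with bounds depending only on the ellipticity and the norm of $\sA$.

\begin{lemma}\label{comp}
Two solutions of {\rm Problem 2} with the same $m$ and possibly different walls satisfy $\sup_\Sigma|y-\tilde y|\le\sup_{\partial\Sigma}|y-\tilde y|$. Moreover, $|v/u|=|y_x|\le\max_i\|f_i'\|_\infty$.
\end{lemma}

\begin{proof}
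Since $\mathcal G_s$ is convex, $z=\tilde y-y$ solves the uniformly elliptic equation
\begin{equation}\label{diff}
\dv(\sA\nabla z)=0,\qquad \sA=\int_0^1\bA_\xi(\nabla y+t\nabla z,s)\,dt .
\end{equation}
Apply \eqref{mp}. For the second claim take $\tilde y=y(x+t,s)$ and let $t\to0$.
\end{proof}

\begin{lemma}\label{pert}
Let $m$ range over a compact subset of $(m_-,m_+)$ and let $\theta>0$. There is $C$ with the following property. Suppose that $\|y_0\|_{C^{2,\alpha}}\le1/\theta$, that $\nabla y_0\in\mathcal G_s$ with $M\le1-\theta$, and that $R:=\|\dv\bA(\nabla y_0,s)\|_{C^\alpha}\le1/C$. Then {\rm Problem 2} has a solution $y$ with the boundary values of $y_0$ and $\|y-y_0\|_{C^{2,\alpha}}\le CR$.

In particular, solvability is an open condition on $(m,f_1,f_2)$, and the solution depends continuously on these data in $C^{2,\alpha}$.
\end{lemma}

\begin{proof}
On a ball of fixed radius about $y_0$, the map $y\mapsto\dv\bA(\nabla y,s)\in C^\alpha$ has uniformly bounded first and second derivatives. Its linearization with zero boundary values has a uniformly bounded inverse. The inverse function theorem applies.
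\end{proof}

For $h\in I$, the parallel flow with this value of $h$ is given by
\[
Y(s;h)=\int_0^s\frac{j(t)}{J(h,t)}\,dt .
\]
Its width $Y(1;h)$ has a positive derivative in $h$, and $Y(s;h_0)=s$.

\begin{lemma}\label{far}
Let $y$ solve {\rm Problem 2}, and let $(f_1,f_2)\to(a',b')$ at one end of the nozzle. Then the translates of $y$ toward that end converge in $C^2_{\rm loc}(\Sigma)$ to $a'+Y(s;h)$, where $h\in I$ is the unique solution of $Y(1;h)=b'-a'$.
\end{lemma}

\begin{proof}
The translates are precompact in $C^2_{\rm loc}$, and any limit solves Problem 2 with constant walls. It has $v=0$ by Lemma \ref{comp}. So its pressure is constant, and is fixed by the width.
\end{proof}

We have proved that $\cM$ is open, as well as Theorem \ref{main}(ii).

\begin{lemma}\label{cpt}
Consider solutions of {\rm Problem 2} with $m$ in a compact subset of $(m_-,m_+)$, $M\le1-\theta$, $f_2-f_1\ge\theta$, and $\|f_i'\|_{C^{1,\alpha}}\le1/\theta$.
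\begin{itemize}
\item[(i)] The stream functions are uniformly bounded in $C^{2,\alpha}(\overline\Omega)$.
\item[(ii)] Let the walls also be uniformly bounded. If \eqref{sign} holds, then $u$ has a uniform positive lower bound. Whenever $u$ has such a bound, the solutions are uniformly bounded in $C^{2,\alpha}(\Sigma)$, and their limits in $C^2_{\rm loc}$ solve {\rm Problem 2}.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D(s)=\mathcal D(\psi)$, so that $\mathcal D\in C^{1,1}$. The stream function solves $\dv(\nabla\psi/\rho)=\rho\mathcal D'(\psi)$ (see \cite[\S2.1]{CDX}), or equivalently
\[
L\psi:=\Delta\psi-c^{-2}\,\bu\cdot(\nabla^2\psi)\bu=\rho^2\mathcal D'(\psi).
\]
This equation is uniformly elliptic, and $\psi,\nabla\psi$ are bounded. The interior and boundary H\"older gradient estimates \cite[Chapter 13]{GT} and the Schauder estimates give (i). These estimates are local, so no upper bound on the width is needed.

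Suppose that \eqref{sign} holds and $u\to0$ along a sequence of solutions and points. After translation we get a limit $\psi\in C^{2,\alpha}$ in a limit nozzle, with $\psi_{x_2}\ge0$ and with $\psi_{x_2}=0$ at some point of the closure. The function $\psi_{x_2}$ is a weak solution of a linear elliptic equation in divergence form with bounded coefficients. It does not vanish identically, so it is positive in the interior by Harnack's inequality. By \eqref{sign}, $L\psi\le C\psi$, and Hopf's lemma gives $\psi_{x_2}>0$ on the lower wall. The same argument for $\max\psi-\psi$ applies on the upper wall. This is a contradiction. The last assertion follows from (i) by inverting $x_2\mapsto\psi$.
\end{proof}

\section{Existence of Solutions and the Critical Mass Flux}

The scaling $(\rho,\bu,p)\mapsto(\lambda^{\frac1{\gamma-1}}\rho,\lambda^{\frac12}\bu,\lambda^{\frac\gamma{\gamma-1}}p)$ multiplies $D$ by $\lambda$ and preserves $\delta$ and $m/m_*$. So in this section $\uD=1$. We use only $1\le D\le1+\delta$; if $\delta=0$, we replace it by an arbitrarily small positive number. Put
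\[
e=1-h,\qquad e_0=1-h_0,\qquad e_1=\frac{\gamma-1}{\gamma+15},
\]
and assume $\delta<e_1$. By \eqref{state}, $M\le\frac12$ where $e\le e_1$. Both $(m/m_*)^2$ and $(\int_0^1j)^2$ lie between $e_0/C(\gamma)$ and $2(e_0+\delta)$.

The next estimate is uniform up to the sonic state. As in \cite{CHWX}, we work with the pressure and the flow angle.

\begin{lemma}\label{harnack}
There is $C_1\ge1$, depending only on $\gamma$, an upper bound for $\|f_i\|_{C^2}$, and a positive lower bound for $f_2-f_1$, such that every solution of {\rm Problem 2} satisfies
\[
C_1^{-1}(e_0+\delta)\le\hat e\le C_1(e_0+\delta),\qquad \hat e:=\min\{\max\{e,\delta\},e_1\}.
\]
\end{lemma}

\begin{proof}
We work in $\Omega$. Let $\beta=\arctan(v/u)$, and let the subscripts $\tau,n$ denote derivatives in the directions $(\cos\beta,\sin\beta)$ and $(-\sin\beta,\cos\beta)$. The Euler equations give $q^2\beta_\tau=-h_n$ and $q^2\beta_n=(1-M^2)h_\tau$. Let $\ell=\log\hat e$, and let $\{\cdot,\cdot\}$ be the Jacobian determinant. Where $\delta<e<e_1$ we have $q^2\le4e$, and so
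\[
\{\beta,\ell\}=\frac e{q^2}\big((1-M^2)\ell_\tau^2+\ell_n^2\big)\ge\frac3{16}|\nabla\ell|^2 .
\]
Elsewhere $\nabla\ell=0$ almost everywhere.

Let $\beta_0$ interpolate the wall angles $\arctan f_i'$ linearly in $x_2$. Let $\varphi(x_1)$ be a cut-off function, and $g=(\pm\ell-k)_+$ with $k\in\R$. Since $\beta-\beta_0$ vanishes on the walls, $\int\{\varphi^2(\beta-\beta_0),g\}=0$. As $\beta$, $\beta_0$, $\nabla\beta_0$ are bounded, we get $\int\varphi^2|\nabla g|^2\le C\int(\varphi^2+|\varphi\varphi'|)|\nabla g|$, and hence
\begin{equation}\label{cacc}
\int\varphi^2|\nabla g|^2\le C\int_{\{g>0\}}(\varphi^2+\varphi'^2).
\end{equation}

Fix $x_0$, and let $Q_l=\Omega\cap\{|x_1-x_0|<1+2^{-l}\}$ for $l\ge0$. Let $\bar\ell$ be the mean of $\ell$ on $Q_0$. By \eqref{cacc} with $k$ very negative and Poincar\'e's inequality, $\|\ell-\bar\ell\|_{L^2(Q_0)}\le C$. For $N\ge1$ set
\[
g_l=\big(\pm(\ell-\bar\ell)-N(1-2^{-l})\big)_+,\quad X_l=\int_{Q_l}g_l^2,\quad E_l=Q_l\cap\{g_{l+1}>0\}.
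\]
Then $|E_l|\le4^{l+1}N^{-2}X_l$. The embedding $W^{1,1}(Q_0)\subset L^2(Q_0)$ and \eqref{cacc} give
\[
X_{l+1}\le C4^l|E_l|\,(|E_l|+X_l)\le C64^lN^{-2}X_l^2 .
\]
So $X_l\to0$ for a large fixed $N$. That is, $|\ell-\bar\ell|\le N$ on the section $x_1=x_0$.

At some point of this section, $\rho u=(f_2-f_1)^{-1}\int_0^1j$. The density lies between two positive constants, and $u\le q\le Cu$ by Lemma \ref{comp}. Thus $e_0/C\le q^2\le C(e_0+\delta)$ at that point. Since $2e\le q^2\le2(e+\delta)$, $\hat e$ is comparable to $e_0+\delta$ there. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)} and {\rm(iv)}]
Let $e_2=e_1/(3C_1)$ and $\delta\le\delta_0:=e_2/C_1$. By Lemma \ref{harnack},
\begin{equation}\label{apriori}
M\le\tfrac12\ \text{ if }e_0\le e_2,\qquad\quad q^2\ge2e_0/C_1\ \text{ if }e_0\ge C_1\delta .
\end{equation}
We may use one constant $C_1$ for all the walls $(tf_1,1-t+tf_2)$, $0\le t\le1$. Let $0<e_0\le e_2$, and assume either \eqref{sign} or $e_0\ge C_1\delta$. For $t=0$, Problem 2 has the solution $y=s$. The set of $t$ for which it is solvable is open by Lemma \ref{pert}, and closed by \eqref{apriori} and Lemma \ref{cpt}. So $m\in\cM$.

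Let $\hat m$ be the right endpoint of the component of $\cM$ that contains the flux with $e_0=e_2$. For large $C_0$ we have $\hat m\ge m_*/C_0$, and $m>C_0\sqrt\delta\,m_*$ implies $m>m_-$ and $e_0\ge C_1\delta$. This proves (i).

Let $m\in\cM$ tend to one of the boundary points named in (iv). If that point is $m_+$, the maximum of the upstream Mach number tends to $1$. Otherwise, if $\sup M$ stayed away from $1$ along a sequence, Lemma \ref{cpt} together with \eqref{apriori} or \eqref{sign} would place the point in the open set $\cM$. This proves (iv).
\end{proof}

\section{Uniqueness among Flows of Any Type}

\begin{lemma}\label{touch}
Let $(y,\chi)$ and $(\bar y,\bar\chi)$ be $C^1$ solutions of \eqref{system} with the same $j$. Assume that the second is subsonic and that $y-\bar y$ is constant on each component of $\partial\Sigma$. If $w=\chi-\bar\chi$ has a local extremum relative to $\Sigma$ at a point $P\in\Sigma$, then $w$ is constant near $P$.
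\end{lemma}

\begin{proof}
At $P$ we have $w_x=0$, so $p=\bar p$ and $q=\bar q$. If $P$ is interior, $w_s=0$ gives $v=\bar v$. If $P\in\partial\Sigma$, then $y_x=\bar y_x$, and again $v=qy_x/\sqrt{1+y_x^2}=\bar v$.

Near $P$, therefore, both $(v,p)$ and $(\bar v,\bar p)$ lie in a small disc of subsonic states. Let $H$ be the average of the matrix \eqref{jac} over the segment that joins them. It is continuous and positive definite. Subtracting the two systems, we find for $z=y-\bar y$ that
\[
(-z_s,z_x)=\sA\nabla w,\qquad \sA=\begin{pmatrix}jH_{22}&-H_{12}\\-H_{12}&H_{11}/j\end{pmatrix}.
\]
If $P\in\partial\Sigma$, reflect $w$ and the diagonal of $\sA$ evenly, and reflect $z-z(P)$ and $\sA_{12}$ oddly. In either case $w$ and $z$ are Lipschitz in a full disc about $P$ and satisfy the same relation there. Thus $\dv(\sA\nabla w)=0$ weakly, with bounded and uniformly elliptic $\sA$. The strong maximum principle \cite[Theorem 8.19]{GT} gives the claim.
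\end{proof}

In particular, on any rectangle $[x',x'']\times[0,1]$, $w$ attains its maximum and its minimum on the vertical sides.

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Let $(\bar y,\bar\chi)$ belong to the regular solution and $(y,\chi)$ to any solution of Problem 1. Put $w=\chi-\bar\chi$. Its gradient is bounded, by \S2.1.

1. {\it Barriers.} For small $|t|$, Lemma \ref{pert} gives a solution $(y^t,\chi^t)$ of Problem 2 with the same $j$ and with walls $(f_1,f_2+t)$. Normalize $k^t=\chi^t-\bar\chi$ by $k^t(0,0)=0$. Then $k^t\to0$ locally uniformly as $t\to0$. By Lemma \ref{far}, the limiting pressure at either end increases strictly with the width. So at both ends $\partial_xk^t=\bar p-p^t$ tends to a nonzero constant with the sign of $-t$. Lemma \ref{touch} applies to $w-k^t=\chi-\chi^t$.

2. {\it Upstream.} By \eqref{upstream} and dominated convergence,
\[
\int_0^1|p-p_0|\,j\,ds=\int_{f_1}^{f_2}|p-p_0|\,\rho u\,dx_2\to0\qquad\text{as }x\to-\infty,
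\]
and likewise for $\bar p$. Hence $\frac d{dx}\int_0^1w\,ds\to0$, and $w=o(|x|)$ uniformly in $s$. Let $\iota\in\{1,-1\}$ and $\iota t>0$. Then $\iota(w-k^t)\to-\infty$ as $x\to-\infty$, so the maximum of this function over $\{x\le0\}$ is attained on $x=0$. Letting $t\to0$ gives
\begin{equation}\label{left}
\iota w\le\max_{x=0}\iota w
\end{equation}
on $\{x\le0\}$, for both signs $\iota$.

3. {\it Downstream.} Choose $\iota$ so that $\iota w(x_n,0)\le0$ along some sequence $x_n\to\infty$. Then $\iota w\le C$ on the sections $x=x_n$. If $\iota t<0$, then $\iota(w-k^t)\to-\infty$ on these sections. As before, \eqref{left} holds on $\{x\ge0\}$ for this $\iota$.

So $\iota w$ attains its maximum over $\Sigma$, and it is constant by Lemma \ref{touch}. Then $(v,p)=(\bar v,\bar p)$, and $y=\bar y$ by \eqref{system}.
\end{proof}

\begin{remark}\label{shock}
For $m\in\cM$ there is also no flow whose first shock spans the nozzle. More precisely, let $X\in C([0,1])$. Then no solution of \eqref{system} on $\{x\le X(s)\}$, with the same walls and upstream state and with $(v,p)$ continuous, has $M\ge1$ on the curve $x=X(s)$. Indeed, Step 2, applied at a section far upstream, shows that $w$ attains its minimum. This does not happen on the curve, where $w_x=\bar p-p>0$. By Lemma \ref{touch}, $w$ is constant, which contradicts $w_x>0$.
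\end{remark}

\section{Wall Pressure in a Wide Chamber}

From now on we assume \eqref{sign} and $\max\{D(0),D(1)\}>\uD$; the latter follows from \eqref{nondeg}. After the reflection $x_2\mapsto1-x_2$ if necessary, $D(0)>\uD$. Let $s_*\in(0,1]$ be the first minimum point of $D$. By \eqref{sign}, $D'(s_*)=0$ even when $s_*=1$, so
\begin{equation}\label{quad}
D(s)-\uD\le C(s-s_*)^2 .
\end{equation}
Fix an even function $\omega\in C_c^\infty((-1,1))$ with $0\le\omega\le1$ and $\omega=1$ near $0$. By a \emph{chamber} we mean a nozzle with smooth even walls that equal $(0,1)$ for large $|x_1|$.

\subsection{The linearized wall jet}
Let $\rho_*,p_*,u_*(s),M_*(s)$ be the state with $h=\uD$ and $v=0$. Then $u_*=\sqrt{2(D-\uD)}$ and $\max M_*<1$. In view of \eqref{diag}, put
\[
A_1=ju_*,\qquad A_2=\frac{\rho_*^2u_*^3}{j(1-M_*^2)}\qquad\text{on }[0,s_*).
\]
Let $\mathcal H$ be the Hilbert space of $Z\in H^1_{\rm loc}([0,s_*))$ with $\int_0^{s_*}(u_*^3Z'^2+u_*Z^2)\,ds<\infty$. For $k>0$ define
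\[
\Lambda(m,k)=\min\Big\{\int_0^{s_*}(A_2Z'^2+k^2A_1Z^2)\,ds:\ Z\in\mathcal H,\ Z(0)=1\Big\}.
\]
The minimizer $Z_k$ satisfies $0\le Z_k\le1$, by truncation, and
\begin{equation}\label{ode}
(A_2Z_k')'=k^2A_1Z_k,\qquad A_2(0)Z_k'(0)=-\Lambda(m,k).
\end{equation}
The flux enters only through $j=J(h_0,\cdot)$. So $\Lambda$ makes sense for all $h_0\in(0,\uD)$, and it is real analytic in $h_0$ because the coercive form is.

Let $\mathcal V$ be the linear span of the functions $m\mapsto\Lambda(m,k)$, $k>0$. We say that $m'$ is \emph{separated} from a nonempty compact set $K\subset(m_-,m_+)$ if $F(m')>\max_KF$ for some $F\in\mathcal V$.

\begin{lemma}\label{sep}
{\rm(i)} Under \eqref{nondeg}, every $m'\in(m_-,m_+)\setminus K$ is separated from $K$.

{\rm(ii)} In any case, for every $N\ge2$ there are $N$ distinct fluxes, each separated from the set of the others.
\end{lemma}

\begin{proof}
(i) Let $\mathcal L_m$ be the self-adjoint operator in $L^2(A_1ds)$ given by the form $\int A_2V'^2$ on $\{V\in\mathcal H:V(0)=0\}$. Let $\lambda(m)$ be the bottom of its spectrum. For such $V$ and $s_1<s_*$, integration by parts gives $\int_0^{s_1}(s_*-s)V^2\le\int_0^{s_1}(s_*-s)^2VV'$. Hence
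\[
\int_0^{s_*}(s_*-s)V^2ds\le\int_0^{s_*}(s_*-s)^3V'^2ds .
\]
By \eqref{nondeg} and \eqref{quad}, $u_*$ is comparable to $s_*-s$, so $\lambda(m)>0$. By \eqref{j} and the Rayleigh quotient, $\lambda(m)$ is strictly decreasing.

Let $\nu_m$ be the spectral measure of the constant function $1$. Its mass $\int A_1ds$ is strictly increasing in $m$. The form is a Dirichlet form, so $e^{-t\mathcal L_m}$ preserves positivity. Therefore $\langle e^{-t\mathcal L_m}V,V\rangle\le\langle e^{-t\mathcal L_m}1,1\rangle$ whenever $|V|\le1$. Letting $t\to\infty$ and using the density of bounded functions, we get $\min\operatorname{supp}\nu_m=\lambda(m)$.

The minimizer is $Z_k=1-k^2(\mathcal L_m+k^2)^{-1}1$, which gives
\[
\Lambda(m,k)=k^2\int\frac{d\nu_m(\lambda)}{1+k^2/\lambda}.
\]
Let $\lambda_0>0$ be a lower bound for $\lambda(m)$ on $K\cup\{m'\}$. Expanding at $k^2=0$, we see that the closed span of the functions $(1+k^2/\lambda)^{-1}$ in $C([\lambda_0,\infty])$ contains all polynomials in $1/\lambda$. So it is the whole space. Thus, for each $N$,
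\[
F_N(m)=\int d\nu_m-N\int(\lambda(m')-\lambda)_+\,d\nu_m(\lambda)
\]
is a uniform limit on $K\cup\{m'\}$ of elements of $\mathcal V$, and both integrals are continuous in $m$. The second integral vanishes for $m\le m'$ and is positive for $m>m'$. Hence $F_N(m')>\max_KF_N$ for large $N$, and (i) follows.

(ii) It suffices to show that the functions $k\mapsto\Lambda(m,k)$ span an infinite-dimensional space. Indeed, if those for $m_1,\dots,m_N$ are linearly independent, then $F\mapsto(F(m_l))_l$ maps $\mathcal V$ onto $\R^N$.

Suppose that the dimension is finite. This means that all determinants $\det(\Lambda(m_i,k_l))$ of some fixed size vanish. By analyticity, the span $\mathcal W$ of the functions for all $h_0\in(0,\uD)$ is then finite-dimensional too. As $k\to\infty$, the bounded functions $Z_k(t/k)$ converge in $C^1_{\rm loc}$ to $\exp(-t\sqrt{A_1(0)/A_2(0)})$, by \eqref{ode}. So
\[
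\lim_{k\to\infty}\Lambda/k=\sqrt{A_1(0)A_2(0)},
\]
a positive number independent of $h_0$. This limit is a linear functional on $\mathcal W$, so it is continuous under pointwise convergence. But $0\le\Lambda\le k^2\int A_1ds\to0$ as $h_0\to0$, because $j\to0$. This is a contradiction.
\end{proof}

\subsection{The nonlinear flow}
Points such as $(0,0)$ refer below to the coordinates $(x,s)$.

\begin{proposition}\label{wide}
Let $\cK\subset(m_-,m_+)$ be compact and $F\in\mathcal V$. There are chambers $\Omega_n$ with $\cK\subset\cM(\Omega_n)$, and numbers $t_n>0$, such that their flows satisfy
\[
p(0,0)=p_*-t_n\big(F(m)+o(1)\big)\qquad\text{as }n\to\infty,\text{ uniformly for }m\in\cK .
\]
\end{proposition}

\begin{proof}
Write $F=\sum c_l\Lambda(\cdot,k_l)$ and $\phi(x)=\sum c_l\cos k_lx$. Let $1-3\theta$ be the largest upstream Mach number for $m\in\cK$.

1. {\it Widening.} By \eqref{quad}, $Y(1;h)\to\infty$ as $h\uparrow\uD$. So each $d\ge1$ equals $Y(1;h)$ for a unique $h=h[d]\in[h_0,\uD)$. This value is smooth in $d$ and tends to $\uD$ as $d\to\infty$, uniformly on $\cK$. These parallel flows have $M\le1-3\theta$.

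Take $f_1=0$ and $f_2=1+n\omega(\eps_nx)$. For fixed $n$, the function $Y(s;h[f_2(x)])$ satisfies \eqref{P2} up to an error $O(\eps_n)$ in $C^\alpha$. Choose $\eps_n\le1/n$ so small that $\|f_2'\|_{C^2}\le1$ and that Lemma \ref{pert} gives, for all $m\in\cK$, a solution $y_n$ within $1/n$ of this function in $C^{2,\alpha}$, with $M\le1-2\theta$. Then
\begin{equation}\label{conv}
y_n\to Y(s;\uD)\quad\text{in }C^{2,\alpha}_{\rm loc}(\Sigma_*),\qquad \Sigma_*:=\R\times[0,s_*).
\end{equation}

2. {\it Corrugation.} Replace the lower wall by $t\phi(x)\omega(x/n)$. We claim that a solution $y_{n,t}$ with $M\le1-\theta$ exists for $0\le t\le t_0$, where $t_0>0$ is independent of $n$ and $m$.

For any such solution, $|y_{n,t}-y_n|\le Ct$ by Lemma \ref{comp}. So the two stream functions differ by at most $Ct$ on their common domain. By Lemma \ref{cpt}(i), they are bounded in $C^{2,\alpha}$ independently of $n$. By interpolation,
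\begin{equation}\label{close}
\text{the values of $\rho\bu$ for $y_{n,t}$ and $y_n$ at each $(x,s)$ differ by at most }C\sqrt t .
\end{equation}
The Mach number is a continuous function of $\rho q/J_*(s)\in[0,1]$. Hence $M\le1-\frac32\theta$ if $t_0$ is small. For fixed $n$ and $m$, the set of admissible $t\in[0,t_0]$ is therefore open by Lemma \ref{pert}, and closed by Lemma \ref{cpt}(ii). This proves the claim.

3. {\it The limit.} By \eqref{conv}, we can choose $t_n\in(0,t_0]$ tending to $0$ so slowly that the pressure of $y_n$ at the origin is $p_*+o(t_n)$, uniformly on $\cK$. To prove uniformity in what follows, it suffices to let the flux run through a sequence converging to some $m\in\cK$.

By \eqref{conv}--\eqref{close}, $\rho u$ is bounded below on compact subsets of $\Sigma_*$. So $y_{n,t_n}$ is bounded in $C^{2,\alpha}_{\rm loc}(\Sigma_*)$, and it also tends to $Y(s;\uD)$. The functions $\zeta_n=(y_{n,t_n}-y_n)/t_n$ are bounded by $\|\phi\|_\infty$ and solve \eqref{diff}. By the Schauder estimates, a subsequence converges in $C^2_{\rm loc}(\Sigma_*)$ to a bounded solution of
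\[
A_1\zeta_{xx}+(A_2\zeta_s)_s=0,\qquad \zeta(x,0)=\phi(x).
\]
The equation has the nonnegative solution
\[
x^2+\int_0^s\frac1{A_2(t)}\Big(1+2\int_t^{s_*}A_1\Big)dt,
\]
which tends to infinity as $|x|\to\infty$ and, by \eqref{quad}, as $s\to s_*$. By the maximum principle, the bounded solution is thus unique, and $\zeta=\sum c_lZ_{k_l}(s)\cos k_lx$. At the origin, the difference of the two pressures divided by $t_n$ is the second component of $\sA\nabla\zeta_n$. It converges to $A_2(0)\zeta_s(0,0)=-F(m)$.
\end{proof}

\section{Small Bumps on the Wall}

Fix a compact set $\cK\subset(m_-,m_+)$. In this section $\Omega$ is a chamber, $K\subset\cK\cap\cM(\Omega)$ is compact, and $y$ is the solution for $m\in K$, with state $U=(\rho,u,v,p)$. These solutions form a compact subset of $C^{2,\alpha}(\Sigma)$, so all the choices below can be made uniformly in $m\in K$. Since $f_1$ is even, $v(0,0)=0$. Let $\Omega^{\eps,r}$ be the chamber whose lower wall is
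\[
f_1(x)+\eps r\,\omega(x/r).
\]
On the streamline $s=0$, $M$ is a function of $q$ that does not depend on $m$. With $q_c$ the sonic speed on that streamline, put
\[
\sigma(q)=-\int_q^{q_c}\sqrt{1-M(t)^2}\,\frac{dt}t,\qquad \omega_0=\frac1\pi\int_\R\frac{1-\omega(x)}{x^2}\,dx>0 .
\]
Then $\sigma$ is an increasing diffeomorphism from $(0,q_c)$ onto $(-\infty,0)$. We also write $\sigma$ for $\sigma(q(0,0))$.

The first lemma is a version of the Prandtl--Glauert rule, with constants that do not depend on the chamber.

\begin{lemma}\label{bump}
For $\theta>0$ there are $\eps_\theta\in(0,1)$ and $C_\theta,\mu>0$, independent of $\Omega$, with the following property. Suppose that $u\ge\theta$ and $M\le1-\theta$ for $m\in K$, and let $0<\eps\le\eps_\theta$. Then, for all small $r$, $K\subset\cM(\Omega^{\eps,r})$, and the new flows satisfy
\begin{equation}\label{bumpest}
|U^r-U|(x,s)\le C_\theta\eps\Big(1+\frac{|(x,s)|}r\Big)^{-\mu},\qquad |\sigma^r-\sigma-\omega_0\eps|\le C_\theta\eps^2 .
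\end{equation}
\end{lemma}

\begin{proof}
We seek $y^r=y+rZ(x/r,s/r)$, with $Z$ defined on $\Sigma/r$, equal to $\eps\omega$ on the bottom and to $0$ on the top. For small $r$, the rescaled functions $\nabla y$ and $D$ are bounded in $C^{1,\alpha}(\Sigma/r)$ independently of $\Omega$. Let $\sA_r$ be the rescaled matrix $\bA_\xi(\nabla y,s)$. The equation becomes
\[
\dv(\sA_r\nabla Z)=\dv\mathcal N(\nabla Z),\qquad \mathcal N(P)=\sA_rP-\bA(\nabla y+P,s)+\bA(\nabla y,s).
\]
In the norm $\|\cdot\|=\|\cdot\|_{L^2}+\|\cdot\|_{C^{1,\alpha}}$, we have $\|\mathcal N(P)-\mathcal N(Q)\|\le C(\|P\|+\|Q\|)\|P-Q\|$ for small $P,Q$.

The linear problem $\dv(\sA_r\nabla Z)=\dv P$ with the above boundary values has a unique $H^1$ solution, and $\|\nabla Z\|_{L^2}\le C(\eps+\|P\|_{L^2})$. The Schauder estimates and Poincar\'e's inequality on balls of unit size improve this to $\|\nabla Z\|\le C(\eps+\|P\|)$. All these constants are independent of $r$ and $\Omega$. For small $\eps$, the contraction principle gives a solution with
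\[
\|\nabla Z\|\le C\eps,\qquad \|\nabla Z-\eps\nabla\zeta_r\|\le C\eps^2,
\]
where $\zeta_r$ solves the linear problem with $P=0$ and $\eps=1$.

By Lemma \ref{comp}, $|Z|\le\eps$. Moreover, $Z$ solves the rescaled equation \eqref{diff}, with zero boundary values outside the unit disc. For large $|X|$, the De Giorgi--Nash estimate on $B_{|X|/2}(X)\cap\Sigma/r$ bounds the oscillation of $Z$ on $B_2(X)\cap\Sigma/r$ by $C\eps|X|^{-\mu}$. The Schauder estimate gives the same bound for $|\nabla Z(X)|$. This proves the first inequality.

As $r\to0$, $\sA_r$ converges locally to the constant matrix \eqref{diag} at the origin. Since $|\zeta_r|\le1$, $\zeta_r$ converges in $C^1_{\rm loc}$ to the bounded solution in the half-plane with boundary value $\omega$. By Poisson's formula, the second component of $\sA_r\nabla\zeta_r(0)$ tends to $-\omega_0\rho q^2/\sqrt{1-M^2}$. So for small $r$,
\[
p^r-p=-\frac{\omega_0\eps\rho q^2}{\sqrt{1-M^2}}+O(\eps^2)\qquad\text{at the origin}.
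\]
Since $d\sigma=-\sqrt{1-M^2}\,dp/(\rho q^2)$, the second inequality follows.
\end{proof}

The second lemma shows that a bump of fixed slope destroys a nearly sonic flow.

\begin{lemma}\label{kill}
For $\eps\in(0,1)$ there is $\eta>0$, independent of $\Omega$, with the following property. Suppose that $M(0,0)>1-\eta$ for $m\in K$. Then for each small $r$ there is $L$ such that, for $m\in K$, {\rm Problem 1} has no solution with $M\le1$ in any nozzle that coincides with $\Omega^{\eps,r}$ for $|x_1|\le L$.
\end{lemma}

\begin{proof}
Let $\tilde y\in C^1$ describe such a solution. On $[-L,L]\times[0,1]$ put
\[
z=\tilde y-y,\qquad \mathbf b=\bA(\nabla\tilde y,s)-\bA(\nabla y,s),\qquad E=\mathbf b\cdot\nabla z .
\]
The field $\mathbf b$ is continuous and divergence free, and $|\mathbf b|\le C$. Here $C$ denotes constants independent of $\Omega,\eta,r,L$, while $C'$ may depend on $\Omega$ and $K$.

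The matrix \eqref{jac} is bounded on bounded subsets of $\mathcal G_s$. So $\bA_\xi$ has a positive lower bound on such sets, up to the sonic boundary. Integrate $\bA_\xi$ along the segment from $\nabla y$ to $\nabla\tilde y$, and keep only the part within distance $1$ of $\nabla y$. This gives
\begin{equation}\label{coer}
\Theta(|\nabla z|)\le C'E,\qquad \Theta(t):=\sqrt{1+t^2}-1 .
\end{equation}
We take $\eta\le\frac12$. Then $|\nabla y|\le C$ near the origin, and there \eqref{coer} holds with $C$ in place of $C'$.

1. {\it Upper bound.} For $1\le\pm x_\pm\le L$, the divergence theorem gives
\[
\int_{x_-}^{x_+}\!\!\int_0^1E\le Cr^2+C\sum_\pm\max_s|z(x_\pm,s)| .
\]
Since $|z|\le C'$, the integral of $E$ over $[-L,L]\times[0,1]$ is at most $C'$. So we can choose $x_\pm$ with $\int_0^1E(x_\pm,s)\,ds\le C'/L$. As $z(x_\pm,0)=0$, \eqref{coer} and Jensen's inequality give $|z(x_\pm,s)|\le C'L^{-1/2}$. If $L$ is large in terms of $r$, we conclude that
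\begin{equation}\label{upper}
\int_{-1}^1\int_0^1E\le Cr^2 .
\end{equation}

2. {\it Lower bound.} Let $R>1$. We have $\tilde y_s\ge j/J_*$ everywhere, and $y_s=j/J$ at the origin. Choose $\eta$ so small, in terms of $\eps$ and $R$, that $y_s\le j/J_*+\eps/(4R)$ at the origin. For small $r$, continuity gives $z_s(0,t)\ge-\eps/(2R)$ for $0\le t\le Rr$. Hence
\[
z(0,t)\ge\eps r/2\quad\text{and}\quad z(t,0)=0\qquad\text{for }r\le t\le Rr .
\]
So the integral of $|\nabla z|$ over the quarter circle of radius $t$ is at least $\eps r/2$. By Jensen's inequality, the integral of $\Theta(|\nabla z|)$ over it is at least $\eps^2r^2/(Ct)$. Integration in $t$ yields
\[
\int_{-1}^1\int_0^1E\ge C^{-1}\eps^2r^2\log R .
\]
This contradicts \eqref{upper} once $R$ is fixed large in terms of $\eps$.
\end{proof}

\section{Gaps in the Range of Mass Fluxes}

\begin{proposition}\label{one}
Let $m'$ be separated from $K$. Then there are a chamber $\Omega$ with $K\subset\cM(\Omega)$, a neighborhood $O$ of $m'$, and $L>0$ with the following property. For $m\in O$, {\rm Problem 1} has no solution with $M\le1$ in any nozzle that coincides with $\Omega$ for $|x_1|\le L$.
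\end{proposition}

\begin{proof}
Let $\cK\subset(m_-,m_+)$ be a compact neighborhood of $K\cup\{m'\}$.

1. {\it Choice of constants.} By Proposition \ref{wide}, there is a chamber in which all fluxes of $\cK$ have solutions and $p(0,0)$ is smaller for $m'$ than for every $m\in K$. Equivalently, $\max_K\sigma_m<\sigma_{m'}<0$. By a wall state we mean a subsonic state on $s=0$ with $v=0$; it is determined by $\sigma$.

Choose $\theta>0$ so that $u\ge2\theta$ and $M\le1-2\theta$ for the flows with $m\in K$, and for the wall states with
\[
\min_K\sigma_m\le\sigma\le\max_K\sigma_m-\sigma_{m'} .
\]
This is possible because the upper limit is negative. Let $\eta$ be given by Lemma \ref{kill} for $\eps=\eps_\theta$. Choose $T\in(0,-\sigma_{m'})$ so that the wall state with $\sigma=\sigma_{m'}+T$ has $M>1-\eta$. Finally, choose $\theta'$ in the same way as $\theta$, for the flow with flux $m'$ and the interval $[\sigma_{m'},\sigma_{m'}+T]$.

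2. {\it Amplification.} For large $n$, we add $n$ bumps in succession, each with $\eps=T/(n\omega_0)$. We claim that their radii can be chosen so that, after $l$ bumps, the flows with $m\in K$ exist and satisfy
\[
\inf u>\theta,\qquad \sup M<1-\theta,\qquad |\sigma-\sigma_m-lT/n|\le lC_\theta\eps^2,
\]
and so that the same holds for $m'$ with $\theta'$.

Assume this for some $l<n$. Since $nC_\theta\eps^2=O(1/n)$, we have $u\ge\frac32\theta$ and $M\le1-\frac32\theta$ in a neighborhood of the origin, if $n$ is large independently of $l$. By \eqref{bumpest}, the next bump changes the state by $O(1/n)$ in this neighborhood. Outside it, the change tends to $0$ uniformly with the radius. So the strict inequalities persist for a small radius, and the bound for $\sigma$ follows from \eqref{bumpest}. The same argument applies to $m'$, and the claim follows.

3. {\it The last bump.} For large $n$, the resulting flow with flux $m'$ has $M(0,0)>1-\eta$. By Lemma \ref{pert}, the flows in a compact neighborhood $O\subset\cK$ of $m'$ exist and have this property too. Add one more bump, with $\eps=\eps_\theta$ and a small radius. Lemma \ref{bump} applies to $K$, and Lemma \ref{kill} applies to $O$.
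\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
In case (i) we may assume $K\ne\emptyset$, and every point of $K'$ is separated from $K$ by Lemma \ref{sep}(i). In case (ii), take fluxes $m_1<\dots<m_{2N+1}$ from Lemma \ref{sep}(ii). Let $K$ consist of those with odd index and $K'$ of those with even index. Again every point of $K'$ is separated from $K$. In both cases it suffices to prove the conclusion of (i) for $K$ and $K'$.

Cover $K'$ by finitely many of the neighborhoods in Proposition \ref{one}. Let $\Omega^1,\dots,\Omega^n$ be the corresponding chambers, and let $y^l$ be their solutions for $m\in K$. For large $|x|$, the function $y^l-s$ solves \eqref{diff} with zero boundary values, and it tends to $0$ by Lemma \ref{far}. By the Schauder estimates, its $C^{2,\alpha}$ norm on $\{|x|\ge R\}$ tends to $0$ as $R\to\infty$. The convergence is uniform on $K$ by compactness. Set
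\[
y_0(x,s)=s+\sum_{l=1}^n\big(y^l(x-lR,s)-s\big).
\]
The boundary values of $y_0$ do not depend on $m$. For large $R$ they define a smooth nozzle $\Omega$, which consists of the chambers joined by long straight sections. As $R\to\infty$, $y_0$ stays bounded in $C^{2,\alpha}$ and uniformly subsonic, and its error in \eqref{P2} tends to $0$ in $C^\alpha$. Lemma \ref{pert} gives $K\subset\cM(\Omega)$ for large $R$.

For large $R$, a horizontal translate of $\Omega$ also coincides with each $\Omega^l$ on the interval required in Proposition \ref{one}. Hence, for $m\in K'$, Problem 1 has no solution in $\Omega$ with $M\le1$.
\end{proof}

\end{document}
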